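\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\pp}{\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title[Blow-up for the heat flow of the $H$-system]{A short proof of finite-time blow-up\\ for the heat flow of the $H$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sire, Wei, Zheng and Zhou proved by inner-outer gluing that the flow
\[
u_t=\Delta u-2u_{x_1}\wedge u_{x_2},\qquad u:\R^2\times[0,T)\to\R^3,
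\]
has solutions which concentrate a least energy $H$-bubble at the scale $\kappa(T-t)/|\log(T-t)|^2$. We give a short, self-contained proof of this theorem, using equivariant solutions. One rough energy estimate for $u_t$ controls the perturbation, and one Gaussian moment of $u$ gives the sharp rate. No correction of the bubble is carried along the flow, and no non-local equation is solved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A conformally parametrized surface of mean curvature one in $\R^3$ solves the $H$-system
\[
\Delta u=2u_{x_1}\wedge u_{x_2}.
\]
The study of this system grew out of the Plateau problem for soap bubbles; see Wente \cite{Wente}, Hildebrandt \cite{Hil} and the monograph of Struwe \cite{Struwe}. Brezis and Coron \cite{BC} showed that its finite energy solutions on $\R^2$, the $H$-bubbles, are translates of rational maps into the sphere. Up to symmetries, the non-constant bubble of least energy is
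\[
W(x)=\frac1{1+|x|^2}\begin{bmatrix}2x\\ |x|^2-1\end{bmatrix},\qquad
W(\infty)=(0,0,1)^{\mathsf T},\qquad \int_{\R^2}|\nabla W|^2dx=8\pi .
\]
It is non-degenerate \cite{CM}. So are its standard higher degree analogues \cite{SWZZ}, although general bubbles need not be \cite{GLZ}.

This paper concerns the associated gradient flow
\begin{equation}\label{flow}
\begin{cases}
u_t=\Delta u-2u_{x_1}\wedge u_{x_2}&\text{in }\R^2\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\R^2 .
\end{cases}
\end{equation}
Existence, regularity and blow-up criteria for initial-boundary value problems were studied by Rey \cite{Rey}, Chen-Levine \cite{CL}, Huang-Tan-Wang \cite{HTW} and B\"ogelein-Duzaar-Scheven \cite{BDS}.

The flow is a close relative of the harmonic map heat flow into $\mathbb S^2$ and of the cubic heat equation in $\R^4$. For those two equations the blow-up rate $(T-t)/|\log(T-t)|^2$ was predicted by van den Berg-Hulshof-King \cite{BHK} and Filippas-Herrero-Vel\'azquez \cite{FHV}. It was established under symmetry by Rapha\"el-Schweyer \cite{RS} and Schweyer \cite{Sch}, and for harmonic maps without symmetry by D\'avila-del Pino-Wei \cite{DPW}. Recent work based on modulation and energy dissipation \cite{KM,Kim} classifies the dynamics for higher equivariance and excludes bubble trees in degree one, but does not give this rate.

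For \eqref{flow}, the rate was obtained by Sire, Wei, Zheng and Zhou \cite[Theorem 1.2]{SWZZ}. Their proof is the only earlier one that we know. Our purpose is to give a much shorter proof of their theorem. Let $Q_\gamma$ be the rotation of $\R^3$ by the angle $\gamma$ about the third axis.

\begin{theorem}\label{main}
Let $q\in\R^2$ and let $T>0$ be small enough. There is a smooth bounded $u_0$ of finite energy such that \eqref{flow} has a smooth solution on $[0,T)$ whose gradient blows up at $q$ at time $T$, in the following way. There are $\kappa>0$, $\gamma_*\in\R$, $u_*\in H^1_{\rm loc}(\R^2;\R^3)\cap L^\infty(\R^2;\R^3)$ and functions
\begin{equation}\label{rate}
\la(t)=\kappa\,\frac{T-t}{|\log(T-t)|^2}\,(1+o(1)),\qquad \xi(t)=q+o(1)
\end{equation}
such that, as $t\to T$,
\begin{equation}\label{conv}
u(x,t)-u_*(x)-Q_{\gamma_*}\Big[W\Big(\frac{x-\xi(t)}{\la(t)}\Big)-W(\infty)\Big]\to0
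\quad\text{in }H^1_{\rm loc}\cap L^\infty .
\end{equation}
Moreover, $|\nabla u(\cdot,t)|^2dx\overset{*}{\rightharpoonup}|\nabla u_*|^2dx+8\pi\delta_q$ as Radon measures.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The proof gives somewhat more. The angle $\gamma_*$ can be prescribed, $\xi\equiv q$, and the relative error in $\la$ is $O(|\log(T-t)|^{-1/8})$. The left side of \eqref{conv} is $O(\sqrt{T-t})$ in $\dot H^1(\R^2)\cap L^\infty(\R^2)$.
\item Our solutions are equivariant. The construction in \cite{SWZZ} is designed to allow data without symmetry. That feature is not part of the statement of their theorem, and we do not recover it.
\item Only textbook facts are used without proof. In particular we use no result of \cite{SWZZ,DPW,RS,Sch} and no non-degeneracy theorem.
\end{itemize}
\end{remark}

\noindent{\bf A roadmap to the proof.}
Put $\tau=T-t$ and $\sigma=|\log\tau|$, and write $u=W(\cdot/\la)+\Phi$. We propagate the bound
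\begin{equation}\label{idea}
\|\nabla\Phi_t\|_{L^2}\lesssim\sigma^{-7/4}\tau^{-1/2}.
\end{equation}
The right side is integrable in time, which produces $u_*$. The argument has four parts.
\begin{enumerate}
\item At a fixed time, \eqref{flow} is an ODE in $r=|x|$ with source $u_t$. Given \eqref{idea}, Gronwall's inequality shows that the horizontal part of $\Phi$ is about $\dot\la\,r\log(1+r/\la)$ for $r\lesssim\sqrt\tau$. Hence a Gaussian moment $m$ of $u$ satisfies $\dot\la\approx-m/\sigma$.
\item The weight in $m$ solves the backward heat equation. So $\dot m$ involves only the nonlinearity, which is concentrated on the bubble, and $\dot m\approx-\la/\tau^2$. This planar system for $(\la,m)$ has solutions with $m\sim\kappa/\sigma$ and $\la\sim\kappa\tau/\sigma^2$.
\item We recover \eqref{idea} by differentiating the second variation of the energy at the bubble, evaluated on $u_t$. The scaling mode lies in its kernel, so $\ddot\la$ never appears.
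\item Two unstable directions remain, and a degree argument removes them.
\end{enumerate}

The saving comes from the fact that the sharp rate is read off from $m$, so the energy estimate need not be sharp. This replaces the five corrections, the linear theories in each Fourier mode and the integro-differential systems of \cite{SWZZ}. It also replaces the three-term profile, the radiation term and the sharp $H^4$ estimate used for the scalar problem in \cite{Sch}.

Several ingredients come from earlier work. The equivariant class appears in \cite{SWZZ} as a motivating example, and the identities \eqref{split} below are special cases of the splitting of the linearized operator found there. Combining modulation with a higher order energy is the strategy of \cite{RS,Sch}, and our initial data use the analogue of their first corrector. Testing against the backward heat kernel is classical \cite{GK}, and $m$ plays the role of the lowest Hermite coefficient in the formal matching of \cite{BHK,FHV}. The coercivity proof follows Weinstein \cite{Wei}, and the shooting argument is of Wa\.zewski type, as in \cite{CMM,Sch}.

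Section \ref{s2} fixes notation, and Section \ref{s3} defines the initial data. Parts (1)--(4) are carried out in Sections \ref{s4}--\ref{s7}. Two standard lemmas are proved in Appendix \ref{app}.

\section{Notations and preliminaries}\label{s2}

The flow is invariant under translations in $x$ and under $u\mapsto Q_\gamma u$, so we take $q=0$ and $\gamma_*=0$.

\medskip\noindent$\bullet$ {\bf Notations.}
We identify an equivariant map $a(re^{i\theta})=(a_1(r)e^{i\theta},a_2(r))$, where $a_1,a_2$ are real, with the pair $(a_1,a_2)$. A prime denotes $\pp_r$. Thus $|\nabla a|^2=a_1'^2+a_1^2/r^2+a_2'^2$. Set
\[
\langle a,b\rangle=\int_0^\infty a\cdot b\;r\,dr,\qquad \|a\|_2^2=\langle a,a\rangle,\qquad \|a\|_\HH=\|\nabla a\|_2 .
\]
Let $\HH$ be the Hilbert space of pairs with $\|a\|_\HH<\infty$, where $a_2$ is taken modulo constants. Its norm is scale invariant, and the Cauchy-Schwarz inequality gives
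\begin{equation}\label{sob}
|a_1(r)|\le\|a\|_\HH,\qquad |a_2(r)-a_2(\rho)|\le|\log(r/\rho)|^{1/2}\|a\|_\HH .
\end{equation}
Constants in $\lesssim$ and $O(\cdot)$ are absolute. From now on $o(1)$ denotes a quantity that tends to zero as $T\to0$, uniformly in all other variables.

Define
\[
B(a,b)=-2(a_{x_1}\wedge b_{x_2}+b_{x_1}\wedge a_{x_2})=\frac2r\big(a_1b_2'+b_1a_2',\,-(a_1b_1)'\big).
\]
Then
\begin{equation}\label{Bb}
|B(a,b)|\lesssim r^{-1}\big(|a_1||\nabla b|+|b_1||\nabla a|\big)\lesssim|\nabla a||\nabla b| .
\end{equation}
The flow reads $u_t=\Delta u+\frac12B(u,u)$. For $u=(f,g)$ this is
\begin{equation}\label{fg}
f_t=f''+\frac{f'}r-\frac f{r^2}+\frac{2fg'}r,\qquad g_t=\frac{(rg'-f^2)'}r .
\end{equation}

\medskip\noindent$\bullet$ {\bf Linearized operator.}
We have $W=(S,K)$, where
\[
S=\frac{2r}{1+r^2},\qquad K=\frac{r^2-1}{r^2+1},\qquad rS'=-SK,\qquad rK'=S^2 .
\]
Write $W_\la=(S_\la,K_\la)=W(\cdot/\la)$. The scaling mode is
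\[
Z_\la=\pp_\la W_\la=\la^{-1}Z(\cdot/\la),\qquad Z=(SK,-S^2).
\]
Since $Z+rZ'=O(r^{-2})$ at infinity,
\begin{equation}\label{Zb}
|Z_\la|\lesssim(\la+r)^{-1},\qquad|\nabla Z_\la|\lesssim(\la+r)^{-2},\qquad\|\pp_\la Z_\la\|_2\lesssim\la^{-1}.
\end{equation}
Let $L_\la a=\Delta a+B(W_\la,a)$, and define
\[
\cB(a,b,c)=2\int_0^\infty\big(a_1b_1c_2'+a_1c_1b_2'+b_1c_1a_2'\big)dr,\qquad
\cA_\la(a,b)=(a,b)_\HH-\cB(W_\la,a,b).
\]
Both forms are symmetric, and they are bounded on $\HH$ by \eqref{sob}. Integration by parts gives $\cA_\la(a,b)=-\langle L_\la a,b\rangle$ when $L_\la a\in L^2$ and $b\in H^1$. We write $L$ and $\cA$ when $\la=1$.

Differentiating the equation for $W_\la$ twice in $\la$, we get, for all $a\in\HH$,
\begin{equation}\label{ker}
\cA_\la(Z_\la,a)=0,\qquad \cB(Z_\la,Z_\la,a)=\cA_\la(\pp_\la Z_\la,a),\qquad\text{and so}\quad\cB(Z_\la,Z_\la,Z_\la)=0 .
\end{equation}
Fix a nonzero function $0\le\eta\in C_c^\infty((0,\frac14))$ and put $\ell(a)=\int a_1\eta\,dr$. Note that $\ell(Z)<0$.

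\begin{lemma}\label{lin}
\leavevmode
\begin{enumerate}
\item[(i)] There are $\mu>0$ and a smooth, nowhere vanishing equivariant map $Y$, decaying exponentially with its derivatives, such that $LY=\mu Y$ and $\langle Y,Z\rangle=0$.
\item[(ii)] There are $c,C>0$ such that $\cA(a,a)\ge c\|a\|_\HH^2-C\langle a,Y\rangle^2-C\ell(a)^2$ for all $a\in\HH$.
\item[(iii)] For every $\epsilon>0$ there is $C_\epsilon$ such that $|\cB(Z,a,a)|\le\epsilon\|a\|_\HH^2+C_\epsilon\|La\|_2^2$ for all $a\in\HH$ with $La\in L^2$.
\item[(iv)] There is a smooth equivariant map $U$ with $LU=Z$, $\ell(U)=0$ and $|\nabla^kU|\lesssim(1+r)^{1-k}\log(2+r)$ for $0\le k\le3$.
\end{enumerate}
\end{lemma}

Let $\cD^k$ be the space of bounded maps with $\nabla u\in H^k(\R^2)$.

\begin{lemma}\label{lwp}
Let $u_0\in\bigcap_k\cD^k$ be equivariant. Then \eqref{flow} has a unique maximal solution $u=(f,g)$ that is continuous in time in every $\cD^k$. It is equivariant and depends continuously on $u_0$ in these spaces, and $u_t$ is $C^1$ in time with values in every $H^k$. The solution continues past any finite time up to which $\sup_r|f|/r$ stays bounded.
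\end{lemma}

\section{Approximation and initial data}\label{s3}

Throughout,
\[
\tau=T-t,\qquad\sigma=|\log\tau|,\qquad\sigma_0=|\log T|,\qquad z=r/\sqrt\tau .
\]
Let $\chi$ be a smooth cut-off with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Fix a smooth pair $X$, supported in $1<r<2$, with $\langle LX,Y\rangle=\mu\langle X,Y\rangle=1$. For $p=(p_1,p_2)\in[-2,2]^2$ we take $u_0=W_{\la_0}+\Phi^0$, where
\begin{equation}\label{data}
\la_0=T\big(\sigma_0^{-2}+p_1\sigma_0^{-17/8}\big),\qquad
\Phi^0=-\sigma_0^{-2}\chi\Big(\frac r{T^{1/4}}\Big)\la_0U\Big(\frac r{\la_0}\Big)+p_2\la_0^2X\Big(\frac r{\la_0}\Big).
\end{equation}
The map $U$ is used only here.

We decompose the solution as
\begin{equation}\label{dec}
u=W_{\la(t)}+\Phi,\qquad \ell\big(\Phi(\la\,\cdot)\big)=0 .
\end{equation}
At $t=0$ this holds with $\la=\la_0$. Moreover,
\[
\la\pp_\la\,\ell\big(u(\la\,\cdot)\big)=-\int f(\la y)(y\eta)'dy=-\ell(Z)+O(\|\Phi\|_\HH).
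\]
So, as long as $\|\Phi\|_\HH$ is small, the implicit function theorem defines a smooth $\la(t)$. Both $\la$ and $\dot\la$ depend continuously on $p$. Put
\[
v=u_t,\qquad w=\Phi_t=v-\dot\la Z_\la,\qquad d_2=\langle v(\la\,\cdot),Y\rangle=\langle w(\la\,\cdot),Y\rangle .
\]
Differentiating the condition in \eqref{dec} in time gives
\begin{equation}\label{orth}
\big|\ell\big(w(\la\,\cdot)\big)\big|\lesssim|\dot\la|\sup_{r\le\la}|\nabla\Phi| .
\end{equation}

\begin{lemma}\label{init}
At $t=0$,
\[
\|\Phi\|_\HH\lesssim T^{1/4},\qquad\|w\|_\HH\lesssim T^{-1/4},\qquad|\dot\la+\sigma_0^{-2}|\lesssim T^{3/4},\qquad d_2=p_2+o(1).
\]
\end{lemma}

\begin{proof}
The map $\Phi^0$ is supported in $r\le2T^{1/4}$, and $|\nabla^k\Phi^0|\lesssim\sigma_0^{-1}(\la_0+r)^{1-k}$ for $k\le3$. This gives the first bound. Since $LU=Z$,
\[
v(0)=L_{\la_0}\Phi^0+\tfrac12B(\Phi^0,\Phi^0)=-\sigma_0^{-2}Z_{\la_0}+\tilde w,\qquad
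\tilde w=p_2(LX)(\cdot/\la_0)+R+\tfrac12B(\Phi^0,\Phi^0).
\]
Here the cut-off error $R$ vanishes for $r\le T^{1/4}$, and $|R|+r|\nabla R|\lesssim1/r$. Also $\|B(\Phi^0,\Phi^0)\|_\infty\lesssim\sigma_0^{-2}$ and $\|B(\Phi^0,\Phi^0)\|_\HH\lesssim1$. Hence $\|\tilde w\|_\HH\lesssim T^{-1/4}$. Since $Y$ decays exponentially, $d_2=\langle\tilde w(\la_0\,\cdot),Y\rangle=p_2+o(1)$.

Let $\beta=\dot\la(0)+\sigma_0^{-2}$, so that $w(0)=\tilde w-\beta Z_{\la_0}$. By \eqref{orth},
\[
|\beta||\ell(Z)|/\la_0\lesssim\|\tilde w\|_\HH+|\beta|+1 .
\]
Thus $|\beta|\lesssim\la_0T^{-1/4}$. Since $\|Z_{\la_0}\|_\HH\lesssim1/\la_0$, the two remaining bounds follow.
\end{proof}

\section{Formulating the bootstrap}\label{s4}

The bounds to be propagated are
\begin{equation}\label{H}\tag{H}
\frac12\le\frac{\sigma^2\la}\tau\le2,\qquad|\dot\la|\le2\sigma^{-2},\qquad
\|w\|_\HH\le N:=\sigma^{-7/4}\tau^{-1/2},\qquad\|\Phi\|_\HH\le T^{1/8}.
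\end{equation}
By Lemma \ref{init} they hold strictly at $t=0$. We first turn them into pointwise estimates. Let
\[
\omega(r)=\big(1+\log_+(1/r)\big)^{1/2},\qquad J(r)=\sigma^{-2}\log(2+r/\la)+\sigma^{-5/4}z .
\]
The functions $r\omega(r)$ and $J$ are increasing, and $\omega(r\rho)\le\omega(r)\omega(\rho)$. Under \eqref{H} we have $\omega(\la)\lesssim\sigma^{1/2}$ and $J\lesssim1+z$.

\begin{lemma}\label{point}
At any time when \eqref{H} holds, and for all $r>0$,
\begin{gather}
|w|\lesssim N\omega(r),\label{pw}\\
|\nabla\Phi|\lesssim J(r),\label{pgrad}\\
\big|\Phi_1/r-\dot\la\log(1+r/\la)\big|\lesssim\sigma^{-5/4}(1+z)^5.\label{pexp}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the vertical equation.}
Let $h=rg'-f^2$. By \eqref{fg}, $h'=rg_t=r(w_2-\dot\la\la^{-1}S_\la^2)$, and $h(0)=0$. Therefore
\begin{equation}\label{h}
\Big|h(r)-\int_0^rw_2\,\rho\,d\rho\Big|\lesssim\sigma^{-2}\la\log(1+r^2/\la^2)\le\sigma^{-2}r .
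\end{equation}
Also $\int_0^\infty h^2\,dr/r\lesssim1$, because $\|u\|_\HH\lesssim1$. Given $r\ge1$, choose $\rho\in[r,2r]$ with $|h(\rho)|\lesssim1$. By \eqref{h}, the mean of $w_2$ over the disc of radius $\rho$ is $O(1)$. By \eqref{sob}, $w_2(r)$ differs from this mean by $O(N)$. So $|w_2|\lesssim N$ on $[1,\infty)$, and \eqref{sob} gives \eqref{pw}.

Considering $r\ge\la$ and $r\le\la$ separately, we see that $Nr\omega(r)\lesssim\sigma^{-2}+\sigma^{-5/4}z$. Put $F_0=w_1-2fh/r^2$. From \eqref{pw}, \eqref{h} and $|f|\le2$,
\begin{equation}\label{F0}
\frac{|h(r)|}r+\int_0^r|F_0|\,d\rho\lesssim\sigma^{-2}+Nr\omega(r)\lesssim\sigma^{-2}+\sigma^{-5/4}z .
\end{equation}

\emph{Step 2: the horizontal equation.}
Let $\phi=\Phi_1/r$, which is smooth on $[0,\infty)$. Insert $rg'=f^2+h$ in the first equation of \eqref{fg} and subtract the equation for $S_\la$. This gives
\begin{equation}\label{ode}
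r^{-2}(r^3\phi')'=F:=\dot\la\la^{-1}S_\la K_\la+F_0-P\phi,\qquad P=\frac{2(f^2+fS_\la+S_\la^2)}r\ge0 .
\end{equation}
Integrating from the origin,
\begin{equation}\label{volt}
r\phi'(r)=\int_0^r\frac{\rho^2}{r^2}F\,d\rho,\qquad
\phi(r)=\phi(0)+\frac12\int_0^r\Big(1-\frac{\rho^2}{r^2}\Big)F\,d\rho .
\end{equation}
The first formula, Fubini's theorem, \eqref{Zb} and \eqref{F0} yield
\begin{equation}\label{gron}
\int_0^r|\phi'|\,d\rho\le\frac12\int_0^r|F|\,d\rho\le CJ(r)+\frac12\int_0^rP|\phi|\,d\rho .
\end{equation}
The potential satisfies
\[
\int_0^\infty P\,dr\lesssim1,\qquad
\int_0^{\la/4}P\,dr=6\big(K(\tfrac14)-K(0)\big)+O(\|\Phi\|_\HH)=\frac{12}{17}+o(1)<1 .
\]
By \eqref{dec}, $\phi$ vanishes somewhere in $(0,\la/4)$. So \eqref{gron} gives
\[
\sup_{[0,\la/4]}|\phi|\le CJ(\la)+\frac12\sup_{[0,\la/4]}|\phi|,
\]
and hence $|\phi(0)|\lesssim J(\la)\lesssim\sigma^{-2}$. Gronwall's inequality applied to \eqref{gron} now gives $|\phi|\lesssim J$, and then $r|\phi'|\lesssim J$ by \eqref{volt}. Finally $\Phi_2'=(f+S_\la)\phi+h/r$. This proves \eqref{pgrad}.

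\emph{Step 3: the leading term.}
Since $P\lesssim S_\la^2/r+r\phi^2$,
\[
\int_0^rP|\phi|\,d\rho\lesssim\int_0^\infty S_\la^2J\,\frac{d\rho}\rho+r^2J(r)^3\lesssim\sigma^{-2}+\tau(1+z)^5 .
\]
Since $\la^{-1}S_\la K_\la=2(\la+r)^{-1}+O(\la(\la+r)^{-2})$,
\[
\frac12\int_0^r\Big(1-\frac{\rho^2}{r^2}\Big)\la^{-1}S_\la K_\la\,d\rho=\log(1+r/\la)+O(1).
\]
Inserting these two estimates and \eqref{F0} into \eqref{volt} gives \eqref{pexp}.
\end{proof}

\section{Leading dynamics for the parameters}\label{s5}

Let $G(z)=\frac18z^3e^{-z^2/4}$, a probability density on $(0,\infty)$. Define
\[
m=-2\int_0^\infty\frac fr\,G(z)\,dz=-\frac1{4\tau^2}\int_0^\infty f\,e^{-r^2/4\tau}r^2dr,\qquad
\nu=\frac\la\tau,\qquad d_1=\sigma^{17/8}\Big(\nu-\frac m\sigma\Big).
\]
We write $\pp_\sigma=\tau\pp_t$ for the derivative with respect to $\sigma$.

\begin{lemma}\label{dyn}
At any time when \eqref{H} holds,
\begin{equation}\label{laws}
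\dot\la=-\frac m\sigma+O(\sigma^{-9/4}),\qquad\pp_\sigma m=-\nu+O(\tau^{1/2}).
\end{equation}
Consequently,
\begin{equation}\label{d1}
\pp_\sigma d_1=\Big(1+\frac{17}{8\sigma}\Big)d_1+O(\sigma^{-1/8}),\qquad
\pp_\sigma(\sigma m)=-\sigma^{-9/8}d_1+O(\sigma\tau^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
We have $f/r=S_\la/r+\Phi_1/r$, with $0\le S_\la/r\le2\nu z^{-2}$ and $\nu\lesssim\sigma^{-2}$. Also
\[
\int_0^\infty\log\big(1+z\sqrt\tau/\la\big)G\,dz=\log(\sqrt\tau/\la)+O(1)=\frac\sigma2+O(\log\sigma).
\]
So \eqref{pexp} gives $m=-\sigma\dot\la+O(\sigma^{-5/4})$, which is the first law.

The function $r\tau^{-2}e^{-r^2/4\tau}$ is annihilated by $\pp_t+\pp_r^2+r^{-1}\pp_r-r^{-2}$. Hence \eqref{fg} gives the exact identity
\[
\pp_\sigma m=-\frac1{2\tau}\int_0^\infty rfg'\,e^{-z^2/4}\,dr .
\]
Now $rS_\la K_\la'=S_\la^3$ and $|\nabla W_\la|\lesssim\la/r^2$. So by \eqref{pgrad},
\[
|rfg'-S_\la^3|\lesssim r^2|\nabla\Phi|\big(|\nabla W_\la|+|\nabla\Phi|\big)\lesssim\tau(1+z)^4 .
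\]
Moreover $\int_0^\infty S_\la^3\,dr=2\la$, and
\[
\int_0^\infty S_\la^3\big(1-e^{-z^2/4}\big)dr\le\int_0^\infty S_\la^3\,z\,dr\lesssim\la^2/\sqrt\tau .
\]
Therefore $\int_0^\infty rfg'e^{-z^2/4}dr=2\la+O(\tau^{3/2})$, which is the second law.

The two laws and \eqref{H} give $m=O(\sigma^{-1})$ and $\pp_\sigma(m/\sigma)=O(\sigma^{-3})$. Also
\[
\pp_\sigma\nu=\nu+\dot\la=\nu-m/\sigma+O(\sigma^{-9/4}).
\]
The identities \eqref{d1} follow.
\end{proof}

At $t=0$, \eqref{laws}, Lemma \ref{init} and \eqref{data} give
\begin{equation}\label{start}
\sigma_0m(0)=1+O(\sigma_0^{-1/4}),\qquad d(0)=p+o(1),\qquad\text{where }d=(d_1,d_2).
\end{equation}

\section{Linear estimates for the velocity}\label{s6}

Differentiating the flow in time, we obtain
\begin{equation}\label{v}
v_t=L_\la v+B(\Phi,v).
\end{equation}
Under \eqref{H}, the last term satisfies
\begin{equation}\label{force}
\|B(\Phi,v)\|_2\lesssim\sigma^{-2}\tau^{-1}.
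\end{equation}
To see this, write $v=\dot\la Z_\la+w$. On $r\le1$, \eqref{Bb}, \eqref{Zb} and \eqref{pgrad} bound the norm by a constant times
\[
|\dot\la|\,\big\|J(\la+r)^{-2}\big\|_{L^2(r\le1)}+J(1)N
\lesssim\sigma^{-2}\big(\sigma^{-2}\la^{-1}+\tau^{-1/2}\big)+\sigma^{-3}\tau^{-1}\lesssim\sigma^{-2}\tau^{-1}.
\]
On $r\ge1$, the first inequality in \eqref{Bb}, with \eqref{sob} and \eqref{Zb}, gives the bound $C\|\Phi\|_\HH(|\dot\la|+N)\lesssim N$.

\begin{lemma}[Energy estimate]\label{energy}
If \eqref{H} and $|d_2|\le1$ hold on $[0,t_1]$, then $\|w\|_\HH\le N/2$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
Let $\cE=\cA_\la(v,v)$ and $D=\|L_\la v\|_2$. By \eqref{ker}, $\cE=\cA_\la(w,w)$ and $L_\la w=L_\la v$. By \eqref{v},
\[
\dot\cE=-2D^2-2\langle L_\la v,B(\Phi,v)\rangle-\dot\la\,\cB(Z_\la,v,v).
\]
Expanding $v=\dot\la Z_\la+w$ and using \eqref{ker}, we find
\[
\cB(Z_\la,v,v)=2\dot\la\,\cB(Z_\la,Z_\la,v)+\cB(Z_\la,w,w)=-2\dot\la\langle\pp_\la Z_\la,L_\la v\rangle+\cB(Z_\la,w,w).
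\]
Fix $\epsilon>0$. After rescaling, Lemma \ref{lin}(iii) reads
\[
|\cB(Z_\la,w,w)|\le\epsilon\la^{-1}N^2+C_\epsilon\la D^2 .
\]
We have $|\dot\la|/\la\le4/\tau$ and $\dot\la^2\|\pp_\la Z_\la\|_2\lesssim\sigma^{-2}\tau^{-1}$. With \eqref{force} this gives
\[
\dot\cE\le-\big(2-C_\epsilon\la|\dot\la|\big)D^2+C\sigma^{-2}\tau^{-1}D+4\epsilon N^2/\tau .
\]
Note that $\sigma^{-4}\tau^{-2}=\sigma^{-1/2}N^2/\tau$ and $\frac d{dt}N^2\ge N^2/(2\tau)$. So, for $T$ small depending on $\epsilon$,
\[
\dot\cE\le C\sigma^{-4}\tau^{-2}+4\epsilon N^2/\tau\le5\epsilon N^2/\tau\le10\epsilon\,\frac d{dt}N^2 .
\]
By Lemma \ref{init}, $\cE(0)\lesssim T^{-1/2}=o(1)N(0)^2$. Hence $\cE\le11\epsilon N^2$ on $[0,t_1]$.

Now apply Lemma \ref{lin}(ii) to $w(\la\,\cdot)$. We have $|d_2|\le1$, and $|\ell(w(\la\,\cdot))|\lesssim1$ by \eqref{orth} and \eqref{pgrad}. Therefore $\|w\|_\HH^2\lesssim\epsilon N^2+1$, with a constant independent of $\epsilon$. It remains to choose $\epsilon$ small and then $T$ small.
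\end{proof}

\begin{lemma}[The unstable mode]\label{unst}
At any time when \eqref{H} holds, $\la^2\dot d_2=\mu d_2+O(\sigma^{-4})$.
\end{lemma}

\begin{proof}
Since $d_2=\la^{-2}\langle v,Y(\cdot/\la)\rangle$, equation \eqref{v} gives
\[
\la^2\dot d_2=\mu d_2+\langle B(\Phi,v),Y(\cdot/\la)\rangle-\la\dot\la\,\langle v(\la\,\cdot),2Y+rY'\rangle .
\]
By \eqref{force}, the second term on the right is $O(\la\sigma^{-2}\tau^{-1})=O(\sigma^{-4})$. By \eqref{Zb} and \eqref{pw},
\[
|v(\la y)|\lesssim\sigma^{-2}\la^{-1}+N\sigma^{1/2}\omega(y)\lesssim\sigma^{-2}\la^{-1}\omega(y).
\]
So the third term is also $O(\sigma^{-4})$.
\end{proof}

\section{Solving the full system: Proof of Theorem \ref{main}}\label{s7}

Write $|d|=\max(|d_1|,|d_2|)$. For $p\in[-2,2]^2$, let $t_p$ be the supremum of the times $t_1<T$ such that, on $[0,t_1]$, the functions $u$ and $\la$ are defined, \eqref{H} holds strictly, and $|d|<1$. If $|d(0)|\ge1$, put $t_p=0$.

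\medskip\noindent{\bf Step 1. Only the condition on $d$ can fail.}
Suppose that $0<t_p<T$. On $[0,t_p)$ the quantity $\sup_r|f|/r$ is bounded: use \eqref{pgrad} for $r\le1$ and $|f|\le2$ for $r\ge1$. By Lemma \ref{lwp}, $u$ continues past $t_p$. The function $\la$ is Lipschitz and bounded below, so it continues too. By continuity, \eqref{H} and $|d|\le1$ hold on $[0,t_p]$.

By \eqref{d1}, $|\pp_\sigma(\sigma m)|\lesssim\sigma^{-9/8}$, which is integrable in $\sigma$. So \eqref{start} gives $\sigma m=1+o(1)$ on $[0,t_p]$. Then
\begin{equation}\label{close}
\sigma^2\nu=\sigma m+\sigma^{-1/8}d_1=1+o(1),\qquad\sigma^2\dot\la=-\sigma m+O(\sigma^{-1/4})=-1+o(1).
\end{equation}
Lemma \ref{energy} gives $\|w\|_\HH\le N/2$. Finally,
\[
\|\Phi\|_\HH\le\|\Phi^0\|_\HH+\int_0^TN\,dt\lesssim T^{1/4}.
\]
Thus \eqref{H} holds strictly at $t_p$, and so $|d(t_p)|=1$.

\medskip\noindent{\bf Step 2. Choice of $p$.}
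Suppose that $t_p<T$ for every $p$. By \eqref{d1} and Lemma \ref{unst}, $d_j^2$ has positive derivative whenever \eqref{H} holds and $|d_j|\ge1$. Hence $|d|<1$ on $[0,t_p)$ and $|d|>1$ just after $t_p$, while \eqref{H} holds strictly a little beyond $t_p$. On compact time intervals these strict inequalities persist for nearby parameters. So $t_p$ is continuous in $p$.

Therefore $p\mapsto d(t_p)$ is a continuous map from $[-2,2]^2$ to $\R^2\setminus\{0\}$. On the boundary of the square, \eqref{start} gives $t_p=0$ and $d(t_p)=p+o(1)$. The boundary map thus has degree one about the origin, which is impossible. So $t_p=T$ for some $p$, which we now fix.

\medskip\noindent{\bf Step 3. The rate.}
The estimates of Step 1 hold on $[0,T)$. As $t\to T$, $\sigma m$ tends to a limit $\kappa=1+o(1)>0$, and $\sigma m=\kappa+O(\sigma^{-1/8})$. By \eqref{close},
\[
\la=\tau\sigma^{-2}\big(\kappa+O(\sigma^{-1/8})\big).
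\]
This is \eqref{rate}, with $\xi\equiv0$. By \eqref{pgrad}, $|\nabla u(0,t)|=\sqrt8/\la+O(1)\to\infty$.

\medskip\noindent{\bf Step 4. Convergence.}
Since $\|\Phi_t\|_\HH\le\tau^{-1/2}$, the gradient $\nabla\Phi(t)$ converges in $L^2(\R^2)$ at the rate $\sqrt\tau$. For uniform convergence, put $\tilde\Phi(r,t)=\Phi(\max(r,\tau),t)$. For each $r$ this is locally Lipschitz in $t$, and \eqref{pw} and \eqref{pgrad} give
\[
|\Phi-\tilde\Phi|\lesssim\tau J(\tau)\lesssim\tau,\qquad
|\pp_t\tilde\Phi|\lesssim N\omega(\tau)+J(\tau)\lesssim\tau^{-1/2}.
\]
Hence $\Phi(t)$ converges uniformly on $\R^2$, at the rate $\sqrt\tau$, to a bounded map $\Phi_*$ with $\nabla\Phi_*\in L^2$. Put $u_*=\Phi_*+W(\infty)$. The left side of \eqref{conv} is then $\Phi(t)-\Phi_*$, so \eqref{conv} holds.

Next,
\[
|\nabla u|^2=|\nabla W_\la|^2+2\nabla W_\la\cdot\nabla\Phi+|\nabla\Phi|^2 .
\]
The first term converges weakly-$*$ to $8\pi\delta_0$, and the third converges in $L^1$ to $|\nabla u_*|^2$. The second tends to zero in $L^1$, because $\nabla W_\la$ concentrates at the origin while $\nabla\Phi$ converges in $L^2$.

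Finally, $u$ is bounded and $|u_t-\Delta u|\lesssim|\nabla u|/r$ by \eqref{Bb}. Interior parabolic estimates therefore keep $\nabla u$ bounded away from the origin, which is the only singular point. This completes the proof of Theorem \ref{main}. \qed

\appendix
\section{Proof of technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lin}]
In the variable $s=\log r$ we have $S=\operatorname{sech}s$, $K=\tanh s$ and
\[
r^2La=\big(a_{1,ss}-a_1+2S^2a_1+2Sa_{2,s},\ \ a_{2,ss}-2(Sa_1)_s\big).
\]
For a radial scalar function $\psi$, it follows that
\[
r^2L(\psi a)=\psi\,r^2La+\psi_{ss}\,a+2\psi_s\big(a_{1,s}+Sa_2,\ a_{2,s}-Sa_1\big).
\]
Take $a=W$ and $a=Z$, and use $r^2LW=2S^2W$ and $LZ=0$. We obtain
\begin{equation}\label{split}
L(\psi W)=\Big(\Delta\psi+\frac{8\psi}{(1+r^2)^2}\Big)W,\qquad
L(\psi Z)=\frac{(rS^2\psi')'}{rS^2}\,Z .
\end{equation}

(i) The quadratic form of $-\Delta-8(1+r^2)^{-2}$ on $\R^2$ is negative on $(1+r^2)^{-1}$, and the potential decays. So this operator has a lowest eigenvalue $-\mu<0$. Its eigenfunction $\psi$ is positive, radial and smooth, and decays exponentially with its derivatives. Take $Y=\psi W$. Since $|W|=1$, we have $Y\cdot Z=0$ pointwise.

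(ii) Completing a square gives
\[
\cA(a,a)=\int_\R\big(a_{1,s}^2+a_1^2-6S^2a_1^2\big)ds+\int_\R\big(a_{2,s}-2Sa_1\big)^2ds .
\]
The map $a\mapsto(a_1,a_{2,s}-2Sa_1)$ is an isomorphism from $\HH$ onto $H^1(\R)\times L^2(\R)$. The operator $-\pp_s^2+1-6S^2$ annihilates $SK$, which has exactly one zero. By Sturm's theorem, zero is its second eigenvalue and is simple. So $\cA$ has Morse index one and null space $\R Z$.

We have $\cA(a,Y)=-\mu\langle a,Y\rangle$, and in particular $\cA(Y,Y)<0$. Since the index is one, $\cA\ge0$ on $\{\langle a,Y\rangle=0\}$. By the Cauchy-Schwarz inequality, equality holds there only on the null space. As $\ell(Z)\ne0$, the form $\cA$ is positive on $\HH_0=\{\langle a,Y\rangle=\ell(a)=0\}$.

For $V=W$ or $V=Z$,
\[
\cB(V,a,a)=2\int_\R\big(2V_1a_1a_{2,s}+V_{2,s}a_1^2\big)ds .
\]
The coefficients $V_1$ and $V_{2,s}$ tend to zero as $|s|\to\infty$. By Rellich's theorem this expression is weakly sequentially continuous on $\HH$. So $\cA$ is a compact perturbation of $\|\cdot\|_\HH^2$, and positivity on $\HH_0$ implies coercivity on $\HH_0$.

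A general $a$ can be written as $a^\circ+c_1Y+c_2Z$, with $a^\circ\in\HH_0$ and $|c_1|+|c_2|\lesssim|\langle a,Y\rangle|+|\ell(a)|$. Then $\cA(a,a)=\cA(a^\circ,a^\circ)-\mu c_1^2\|Y\|_2^2$, and (ii) follows.

(iii) Otherwise there are $a_n$ with $\|a_n\|_\HH=1$ and $|\cB(Z,a_n,a_n)|>\epsilon+n\|La_n\|_2^2$. Then $La_n\to0$ in $L^2$. Along a subsequence $a_n\rightharpoonup a$, and $\cA(a,b)=0$ for all smooth $b$ with compact support in $(0,\infty)$. Such $b$ are dense in $\HH$, so $a\in\R Z$. By weak continuity and \eqref{ker}, $\cB(Z,a_n,a_n)\to\cB(Z,a,a)=0$, a contradiction.

(iv) By \eqref{split}, $U=\psi Z$ solves $LU=Z$ if
\[
\psi'=\frac1{rS^2}\int_0^r\rho S^2d\rho=\frac{(1+r^2)^2}{2r^3}\Big(\log(1+r^2)-\frac{r^2}{1+r^2}\Big).
\]
The right side is smooth and odd in $r$. So $\psi$ is smooth on $\R^2$, and $|\nabla^k\psi|\lesssim(1+r)^{2-k}\log(2+r)$. Together with $|\nabla^kZ|\lesssim(1+r)^{-1-k}$, this gives the bounds on $U$. Since $\ell(Z)\neq0$, the constant of integration can be chosen so that $\ell(U)=0$.
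\end{proof}

\begin{proof}[Proof of Lemma \ref{lwp}]
For $k\ge2$, the space $H^k(\R^2)$ is an algebra embedded in $L^\infty$, and $\|e^{t\Delta}F\|_{\cD^k}\lesssim_k(1+t^{-1/2})\|F\|_{H^k}$. The contraction principle applied to Duhamel's formula gives local existence, uniqueness and continuous dependence in $\cD^k$. The regularity of $u_t$ then follows from the equation.

The equivariant maps are those fixed by the rotations $u(x)\mapsto Q_{-\gamma}u(e^{i\gamma}x)$ and by the reflection $u(x)\mapsto\operatorname{diag}(1,-1,1)\,u(x_1,-x_2)$. These are symmetries of \eqref{flow}, so uniqueness preserves equivariance.

We have $\|B(u,u)\|_{H^k}\lesssim_k\|\nabla u\|_\infty\|\nabla u\|_{H^k}$. By Gronwall's inequality with a weakly singular kernel, all the $\cD^k$ norms stay bounded as long as $\|\nabla u\|_\infty$ does. If $|f|/r\le A$, then \eqref{Bb} gives
\[
\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty+CA\int_0^t(t-t')^{-1/2}\|\nabla u(t')\|_\infty\,dt' .
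\]
So $\|\nabla u\|_\infty$ is bounded on bounded time intervals.
\end{proof}

\end{document}
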